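# A gauge invariant exact renormalization group, finite to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a manifestly gauge invariant flow equation for four dimensional Yang-Mills theory with any compact simple gauge group. It is regularised by covariant higher derivatives and by anticommuting extra dimensions with a Gaussian weight, whose finitely many Kaluza-Klein modes act as Pauli-Villars fields. We prove that every loop integral in the flow converges absolutely, at any loop order and with any external fields. No pre-regulator is used, and the only massless field is the physical one. We then prove, without gauge fixing or ghosts, that the Wilsonian effective action has a continuum limit to all orders in the running coupling, independent of the irrelevant terms in the bare action. As a test we compute the one-loop $\beta$ function and obtain the standard coefficient for every choice of the regulator parameters.

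## 1. Introduction

In refs. [1,2] Morris developed an exact RG (renormalization group) for Yang-Mills theory that can be solved without fixing the gauge. Its cutoff is built from covariant derivatives, and such cutoffs leave one-loop divergences behind [3]. In ref. [2] he added PV (Pauli-Villars) fields modelled on $SU(N|N)$. He proved the resulting flow finite at $N=\infty$, at one loop, and with only gauge fields on the external legs. He also exhibited divergent diagrams with external PV fields and at two loops. Here we construct a flow equation of the same type that needs none of these restrictions, and we solve it to all orders.

Much has been done since ref. [2]. Arnone, Kubyshin, Morris and Tighe proved that spontaneously broken $SU(N|N)$ regularises $SU(N)$ Yang-Mills theory to all orders [4]. Their theorem concerns the gauge fixed Feynman diagrams of a local bare action, and at finite $N$ in four dimensions it requires a pre-regulator. Flow equations based on this regularisation [5,6] have yielded the one and two-loop $\beta$ functions and a diagrammatic calculus at any loop order [5–7]. However, their vertices are more general than those of ref. [4], and finiteness of the flow equation is taken as an assumption (see sec. 2.1 of ref. [5]). They also contain a massless wrong-sign gauge field with its own running coupling.

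Other approaches have met obstacles. Falls proposed a flow without regulator fields [8], but Mandric and Morris found it incompletely regularised at one loop [9]. The gradient flow exact RG has unconventional ultraviolet divergences in perturbation theory unless the gauge is fixed [10]. The rigorous all-orders treatments of Yang-Mills theory by flow equations [11] fix the gauge, and recover the Slavnov-Taylor identities only when the cutoffs are removed.

For every compact simple gauge group, and directly in four dimensions, we establish the following.

1. The flow equation maps an explicit class of gauge invariant actions to itself, and its loop integrals converge absolutely (Theorem 1). This includes diagrams with external PV fields, and those in which the kernel "bites its own tail" [2].
2. The flow has a continuum limit to all orders, after renormalizing only the gauge coupling. This limit is the unique self-similar solution in the class (Theorem 5).
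3. The one-loop coefficient is $\beta_1=-\frac{11}{3}C_A/(4\pi)^2$.

As far as we know, the first two statements have not been proved before for any manifestly gauge invariant continuum flow equation of a non-Abelian theory.

The idea is to enlarge spacetime and leave the Lie algebra alone. Anticommuting coordinates count as negative dimensions [12]. We add $2n$ of them and confine them with a Gaussian weight. The theory is then four dimensional below the cutoff, and behaves as if it were $4-2n$ dimensional above it.

Several ingredients are borrowed. The form of the flow equation is that of refs. [1,2], and the effective propagator relation is from ref. [5]. The form of the seed action follows ref. [8], and the inductive strategy is Polchinski's [13]. Anticommuting coordinates were suggested as a source of PV fields for gravity by Kellett and Morris [14]. What we add is the Gaussian compactification, the kernel that goes with it, and a norm on vertices that the flow respects.

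The flow equation is defined in sec. 2 and expanded in the coupling in sec. 3. Sec. 4 gives the Feynman rules and the class of vertices, and sec. 5 the consequences of symmetry. Secs. 6 and 7 contain the classical and one-loop calculations. The two theorems are proved in secs. 8 and 9. They are used in secs. 6.3 and 7, but their proofs do not depend on those sections. Sec. 10 describes what remains open.

## 2. Anticommuting dimensions, Pauli-Villars regularisation, and the exact RG

We work in Euclidean space with coordinates $x^\mu$, $\mu=1,\dots,4$, and anticommuting coordinates $\theta^\alpha$, $\alpha=1,\dots,2n$, where
$$2n>4. \tag{2.1}$$
Capital indices run over both kinds. A dot denotes contraction over $\alpha$, using the metric for which $\theta\cdot\theta=2\sum_{i=1}^n\theta^{2i-1}\theta^{2i}$. The usual sign rule for odd objects is understood. Tensor identities then have the same form as for commuting coordinates, except that
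$$\partial\cdot\theta=\theta\cdot\partial-2n .$$

The gauge field $\mathcal A_M(x,\theta)$ takes values in the Lie algebra of a compact simple group, with $[T^a,T^b]=f^{abc}T^c$ and $f^{acd}f^{bcd}=C_A\delta^{ab}$. The components $\mathcal A_\alpha$ are odd. We write $\nabla_M=\partial_M+[\mathcal A_M,\ ]$ for the covariant derivative and $\mathcal F_{MN}$ for its curvature. Gauge transformations are $\delta\mathcal A_M=\nabla_M\Omega$, with arbitrary $\Omega(x,\theta)$.

Adjoints and functional gradients are taken with respect to
$$(X,Y)=\int\! d^4x\,d^{2n}\theta\ e^{-\theta\cdot\theta/2}\,X^aY^a,\qquad \int\! d^{2n}\theta\ e^{-\theta\cdot\theta/2}=1, \tag{2.2}$$
with any further indices contracted. Thus $\nabla^\dagger_\mu=-\nabla_\mu$ and $\nabla^\dagger_\alpha=\theta_\alpha-\nabla_\alpha$. On functions of $\theta$ we define
$$E=\theta\cdot\partial,\qquad L=\partial^\dagger\!\cdot\partial=E-\partial\cdot\partial=e^{-\partial\cdot\partial/2}\,E\,e^{\partial\cdot\partial/2}. \tag{2.3}$$
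The last form shows that $L$ is diagonalisable, with eigenvalues $j=0,\dots,2n$. Their multiplicities, counted with a minus sign for fermions, are
$$\chi_j=(-1)^j\binom{2n}{j}.$$

The covariant Laplacian on one-forms is defined by
$$(\Box X)_\mu=\nabla^{\dagger M}\nabla_MX_\mu-2[\mathcal F_{\mu\nu},X_\nu],\qquad (\Box X)_\alpha=(\nabla^{\dagger M}\nabla_M+1)X_\alpha . \tag{2.4}$$
Put $q=0$ on the components $X_\mu$ and $q=1$ on the components $X_\alpha$. At $\mathcal A=0$ we have $\Box=p^2+q+L$. We call $q+L$ the *level*; it is the Kaluza-Klein mass squared in cutoff units. The only field at level zero is a $\theta$-independent $A_\mu(x)$, the physical gauge field.

Let $1/c(u)$ be a polynomial of degree $r\ge1$, positive for $u\ge0$, with $c(0)=1$. Define
$$1/c(u)=1+u\,h(u),\qquad f(u)=c(u)/u,\qquad w=r+1 .$$
At unit cutoff the seed action is
$$\hat S=\tfrac14(\mathcal F_{MN},\mathcal F^{MN})+\tfrac12\big(\mathcal J,h(\Box)\mathcal J\big),\qquad \mathcal J_N=\nabla^{\dagger M}\mathcal F_{MN}. \tag{2.5}$$
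Note that $\mathcal J$ is the gradient of the first term.

We give $\theta$ the mass dimension $-z$, where $z\ge3$ is an integer. This choice will make all couplings of the PV fields irrelevant. The dimension of $\mathcal A_M$ is then $d=1$ for $q=0$, and $d=z$ for $q=1$. The kernel is
$$K=k_0(\Box)+\theta\cdot k_1(\Box)\,\theta+\nabla^\dagger\!\cdot k_2(\Box)\,\nabla , \tag{2.6}$$
where the contracted index is a spectator for $\Box$, and
$$\begin{aligned}
k_0(u)&=(2d-4)f(u)-2(u-q)f'(u)+2nz\,f(u+2),\\
k_1(u)&=z\,f(u+1),\\
k_2(u)&=2f'(u+1)+z\,[f(u+1)-f(u+3)] .
\end{aligned} \tag{2.7}$$
These functions are derived in sec. 6.2. For $q=0$ the first two terms of $k_0$ combine to give $-2c'(u)$, so the pole at $u=0$ cancels. Hence all the $k_i$ are rational functions with no poles on $[q,\infty)$. At large $u$,
$$k_0,\,k_1=O(u^{-w}),\qquad k_2=O(u^{-w-1}). \tag{2.8}$$
The operator $K$ is symmetric and gauge covariant. The simplest allowed parameters are $n=z=3$ and $c(u)=1/(1+u)$.

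The cutoff $\Lambda$ is restored by the dilatation
$$(T_\lambda\mathcal A)_M(x,\theta)=\lambda^d\mathcal A_M(\lambda x,\lambda^z\theta),\qquad (\lambda^{\mathcal D}X)[\mathcal A]=X[T_\lambda\mathcal A]. \tag{2.9}$$
We set $\hat S^\Lambda=\Lambda^{-\mathcal D}\hat S$ and $K^\Lambda[\mathcal A]=T_\Lambda K[T_\Lambda^{-1}\mathcal A]\,T_\Lambda^\dagger$. The exact RG equation is
$$\Lambda\partial_\Lambda S=a_0[S,\Sigma]-a_1[\Sigma],\qquad \Sigma=g^2S-2\hat S^\Lambda , \tag{2.10}$$
where
$$a_0[X,Y]=\tfrac12\,(X',K^\Lambda Y'),\qquad a_1[X]=\tfrac12\,\mathrm{Str}\,(K^\Lambda X')' . \tag{2.11}$$
A prime on a functional denotes its derivative with respect to $\mathcal A$, and Str is the supertrace over all field components and positions. The outer derivative in $a_1$ acts on the kernel too. Field independent terms are discarded.

With $\Psi=\frac12K^\Lambda\Sigma'$, eq. (2.10) says that $\Lambda\partial_\Lambda e^{-S}$ is the functional divergence of $\Psi e^{-S}$. Each RG step is therefore a gauge covariant change of variables in the partition function, as in refs. [1,2].

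The coupling $g(\Lambda)$ is defined on the configurations $\mathcal A_\mu=A_\mu(x)$, $\mathcal A_\alpha=0$, by
$$S=\frac1{4g^2}\int\! d^4x\,F^a_{\mu\nu}F^a_{\mu\nu}+\text{terms of higher dimension}. \tag{2.12}$$

## 3. Perturbative expansion

Let $\Lambda_0$ be the bare cutoff and $t=\ln(\Lambda_0/\Lambda)$. We pass to cutoff units and expand in the running coupling:
$$g^2S=\Lambda^{-\mathcal D}\Big(\hat S+\sum_{l\ge0}g^{2l}I_l(t)\Big),\qquad \Lambda\partial_\Lambda g=\sum_{l\ge1}\beta_l(t)\,g^{2l+1}. \tag{3.1}$$
From now on $a_0$ and $a_1$ are taken at $\Lambda=1$. Substituting in (2.10), and using the symmetry of $a_0$, gives
$$(\partial_t+\mathcal D)I_0=Z-a_0[I_0,I_0],\qquad Z=a_0[\hat S,\hat S]-\mathcal D\hat S, \tag{3.2}$$
$$(\partial_t+\mathcal D)I_l=Y_l-2a_0[I_0,I_l]\qquad(l\ge1). \tag{3.3}$$
Here
$$Y_l=a_1[\Sigma_{l-1}]-2\beta_l\hat S-\sum_{k=1}^{l-1}a_0[I_k,I_{l-k}]+2\sum_{k=1}^{l}(l-k-1)\beta_kI_{l-k}, \tag{3.4}$$
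with $\Sigma_0=I_0-\hat S$ and $\Sigma_l=I_l$ for $l\ge1$.

A solution is *self-similar* if the $I_l$ and $\beta_l$ do not depend on $t$. We show in sec. 6.2 that $Z$ has no two-point vertex. We require the same of $I_0$, so that the classical and seed two-point vertices agree.

## 4. Feynman rules

### 4.1. Joins and loops

All functionals are formal power series in $\mathcal A$. An $m$-point vertex $X_m(p,\theta)$ is a function of momenta $p_1,\dots,p_m$ that sum to zero, and a polynomial in $\theta_1,\dots,\theta_m$. It is integrated against the fields with the plain Berezin measure, any Gaussian weights being absorbed in the vertex. A field-valued functional has one extra output leg. An operator has an output leg and an input leg. Colour and vector indices take finitely many values and will be suppressed.

Everything in (2.11) is built from two operations, together with multiplication by polynomials in $\theta$.

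- A *join* takes a leg from each of two vertices, gives them opposite momenta and the same $\theta$, contracts their indices, and integrates over that $\theta$.
- A *loop* does the same to two legs of one vertex, with momenta $k$ and $-k$, and then integrates over $k$.

Thus the finite sum over the Kaluza-Klein tower is part of the integrand of the $k$ integral.

### 4.2. Large momentum behaviour

Write $\langle p\rangle=\sqrt{1+p^2}$. We need to express the property that two legs between which a large momentum $p$ flows are within about $1/\langle p\rangle$ of each other in $\theta$.

Let $T$ be a tree whose nodes are the legs $1,\dots,m$. For an edge $e=(i,j)$ put $\theta_e=\theta_i-\theta_j$. Let $p_e$ be the sum of the momenta on one side of $e$, and put $\kappa_e=\langle p_e\rangle$. A *tree monomial* is
$$\theta_1^{\,b_0}\prod_{e\in T}\kappa_e^{-2n}\,(\kappa_e\theta_e)^{b_e}, \tag{4.1}$$
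where $\theta^b$ denotes a product of $|b|\le 2n$ distinct components of $\theta$. For each $T$ these monomials form a basis of the polynomials in $\theta_1,\dots,\theta_m$.

For such a polynomial $v$, let $|v|_p$ be the least possible sum of the moduli of the coefficients when $v$ is expanded in tree monomials, all trees being allowed. This is a norm, and it depends continuously on the momenta.

Each $\theta_i-\theta_1$ is a sum of terms $\pm\kappa_e^{-1}(\kappa_e\theta_e)$, and $\kappa_e\ge1$. Multiplication by a fixed polynomial in the $\theta_i$ is therefore bounded uniformly in the momenta. For the same reason, the special role of leg 1 affects the norm only by a constant factor.

A vertex is *admissible with weights* $s_1,\dots,s_m$ if it is smooth in the momenta and, for every multi-index $\gamma$,
$$|\partial_p^\gamma v|_p\le C_\gamma\prod_{i=1}^m\langle p_i\rangle^{s_i}. \tag{4.2}$$
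Every $\mathcal A$ leg is given the weight $w$. A functional is *admissible* if all its vertices are, and the best constants $C_\gamma$ are its *seminorms*. Smoothness includes quasilocality in the sense of ref. [1]: a derivative expansion exists to all orders.

## 5. Symmetries

### 5.1. Gauge and Euclidean invariance

We call a functional *invariant* if it is Grassmann even, has smooth vertices, and is unchanged by translations, by $O(4)$ and by gauge transformations. It then has no one-point vertex, because a simple Lie algebra has no invariant vector. Dilatations map gauge transformations to gauge transformations, so $\lambda^{\mathcal D}$ preserves invariance.

### 5.2. Dimensions

The coefficient of $\theta^b$ in $\mathcal A_\mu$ has dimension $1+z|b|$ and Grassmann parity $|b|$. In $\mathcal A_\alpha$ it has dimension $z(|b|+1)$ and parity $|b|+1$. An even monomial containing any field other than $A_\mu=\mathcal A_\mu|_{\theta=0}$ therefore has dimension at least $2z>4$.

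In the derivative expansion of an invariant functional $X$, the terms of each dimension are separately invariant. Those of dimension at most four involve only $A_\mu$. By gauge and $O(4)$ invariance they reduce to
$$[X]\ \tfrac14\!\int\! d^4x\,F^a_{\mu\nu}F^a_{\mu\nu}, \tag{5.1}$$
which defines the number $[X]$. We call $X$ *irrelevant* if $[X]=0$. Since $[\hat S]=1$, the renormalization condition (2.12) says that all the $I_l$ are irrelevant.

For invariant $X$ and $Y$ we have
$$[\mathcal DX]=0,\qquad \big[a_0[X,Y]\big]=0. \tag{5.2}$$
The first identity holds because (5.1) is scale invariant. For the second, evaluate $X'$ and $Y'$ to first order in a $\theta$-independent $A_\mu$. These linear terms are smooth, $O(4)$ covariant, and vanish for $A_\mu\propto p_\mu$. Hence each is $O(p^2)$. Since $K$ is smooth at $p=0$, the $AA$ vertex of $a_0[X,Y]$ is $O(p^4)$.

In particular, $Z$ is irrelevant.

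## 6. Classical vertices without gauge fixing

### 6.1. Constant backgrounds

By a *constant background* we mean
$$\mathcal A_\mu=-\tfrac12F_{\mu\nu}x_\nu,\qquad\mathcal A_\alpha=0, \tag{6.1}$$
with constant $F_{\mu\nu}$ in a Cartan subalgebra. It satisfies $\mathcal J=0$, and so $\hat S'=0$. Dilatations merely rescale $F_{\mu\nu}$.

We work order by order in $F_{\mu\nu}$. Inserting (6.1) in a leg then means differentiating once with respect to its momentum, at zero. An operator with smooth vertices becomes, at each order, a differential operator in momentum space with smooth coefficients. Inverses such as $\Box^{-1}$ exist in the same sense for $p\ne0$. An identity between smooth operators that holds for $p\neq0$ extends to $p=0$ by continuity.

Let $D_\mu$ be the background covariant derivative. Then $\Box=y+q+L$, where
$$y=y_V=-D^2\delta_{\mu\nu}-2[F_{\mu\nu},\ ]\quad(q=0),\qquad y=y_S=-D^2\quad(q=1).$$
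These operators commute with $\theta_\alpha$ and $\partial_\alpha$.

Regard $\nabla$ as the map from gauge parameters to one-forms. Varying $\mathcal J$ gives the Hessian of the first term of (2.5):
$$H_0=\Box-\nabla\nabla^\dagger .$$
The constant in (2.4) arises here from commuting $\partial_\alpha$ past the $\theta$ in $\nabla^\dagger$.

Since $\mathcal J=0$, gauge invariance implies $H_0\nabla=0$. It follows that $\Box\nabla=\nabla\nabla^\dagger\nabla$ and $H_0\Box=\Box H_0=H_0^2$. The Hessian of $\hat S$ is therefore
$$H=H_0+H_0\,h(\Box)H_0=c(\Box)^{-1}\,(\Box-\nabla\nabla^\dagger). \tag{6.2}$$

### 6.2. Two-point vertices

The effective propagator $\Delta=f(\Box)$ inverts $H$ up to a gauge transformation:
$$\Delta H=1-\nabla(\nabla^\dagger\nabla)^{-1}\nabla^\dagger,\qquad H\Delta H=H. \tag{6.3}$$
Restore $\Lambda$ at fixed background, and let an overdot denote $\Lambda\partial_\Lambda$ at $\Lambda=1$. Since $H^\Lambda\nabla=0$ for every $\Lambda$, we have $\dot H\Delta H=H\Delta\dot H=\dot H$. Differentiating the second relation in (6.3) then gives
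$$\dot H=-H\dot\Delta H. \tag{6.4}$$

We now show that $\dot\Delta=K$ on every constant background. By (2.9),
$$\Delta^\Lambda=\Lambda^{2d-4}\,\Lambda^{zE}f(y/\Lambda^2+q+L)\,\Lambda^{zE^\dagger},$$
and so
$$\dot\Delta=(2d-4)f-2yf'+z\,(Ef+fE^\dagger), \tag{6.5}$$
where $f$ and $f'$ are evaluated at $\Box$.

Write $f_i=f(\Box+i)$. Since $\partial_\alpha$ lowers $L$ by one, $\partial_\alpha f_i=f_{i+1}\partial_\alpha$ and $f_i\partial^\dagger_\alpha=\partial^\dagger_\alpha f_{i+1}$. Using $y=\Box-q-L$, we find
$$-2yf'=-2(\Box-q)f'+2\,\partial^\dagger\!\cdot f_1'\,\partial .$$
Using $\theta=\partial+\partial^\dagger$ and $\partial\cdot\theta=L+\partial\cdot\partial-2n$, we find
$$\begin{aligned}
Ef&=\theta\cdot f_1\partial=\partial^\dagger\!\cdot f_1\partial+f_2\,\partial\cdot\partial,\\
fE^\dagger&=\partial^\dagger\!\cdot f_1\theta=\theta\cdot f_1\theta-\partial^\dagger\!\cdot f_3\,\partial-f_2\,\partial\cdot\partial+2nf_2 .
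\end{aligned}$$
Substituting these in (6.5) gives exactly (2.6) and (2.7).

On a constant background $\hat S'$ and all its dilatations vanish, while $a_0[\hat S,\hat S]''=HKH$ and $(\mathcal D\hat S)''=-\dot H$. By (6.4),
$$Z'=0,\qquad Z''=0\qquad\text{on every constant background}. \tag{6.6}$$
The case $F_{\mu\nu}=0$ says that $Z$ has no two-point vertex.

### 6.3. Higher-point vertices

We show in sec. 9 that the self-similar $I_0$ is obtained by iterating
$$X\mapsto\int_0^\infty\! ds\ e^{-s\mathcal D}\big(Z-a_0[X,X]\big), \tag{6.7}$$
starting from $X=0$. Each vertex takes its final value after finitely many steps, and there are no free integration constants.

Suppose that $X'$ and $X''$ vanish on every constant background. The same is then true for $a_0[X,X]$, because each term in its first two derivatives contains a factor $X'$ or $X''$. Dilatations also preserve this property. By (6.6) it holds for every iterate, and hence for $I_0$. On a constant background we therefore have
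$$\Sigma_0'=0,\qquad \Sigma_0''=-H. \tag{6.8}$$

## 7. The $\beta$ function without gauge fixing

Apply $[\ \cdot\ ]$ to (3.3). By (5.2), and since the $I_l$ are irrelevant,
$$\beta_l=\tfrac12\big[a_1[\Sigma_{l-1}]\big]. \tag{7.1}$$
We evaluate this for $l=1$ in the self-similar solution.

Inserting a colour singlet test function in the supertrace defines a density for $a_1[\Sigma_0]$. By the proof of Theorem 1, this density has smooth vertices and is gauge invariant. For $\theta$-independent $A_\mu$, its term with two fields and two derivatives is thus a multiple of $F^a_{\mu\nu}F^a_{\mu\nu}$, and can be read off on a constant background. By (6.8) and (7.1),
$$\mathrm{str}\,(KH)(x,x)\big|_{F^2}=-\beta_1\,F^a_{\mu\nu}F^a_{\mu\nu}, \tag{7.2}$$
where str is the supertrace over $\theta$ and all indices.

The operator $H$ preserves the level $j$, so only the level preserving part of $K=\dot\Delta$ contributes. By (2.3) this part is obtained by replacing $E$ and $E^\dagger$ with $L$ in (6.5). It equals $(\phi_j(y)-2q)\,\Delta$, where
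$$\phi_j(y)=2zj-\frac{2j}{y+j}-2y\,\frac{c'(y+j)}{c(y+j)} , \tag{7.3}$$
the middle term being absent for $j=0$. It remains to take the supertrace of
$$(\phi_j(y)-2q)\Big(1-\frac1{y+j}\nabla\nabla^\dagger\Big).$$

In the block $q=0$, level $j$ has multiplicity $\chi_j$ and $\nabla\nabla^\dagger$ acts as $DD^\dagger$. Since $y_VD=Dy_S$, we may replace the density of $\psi(y_V)DD^\dagger$ by that of $y_S\psi(y_S)$. The difference is the divergence of a gauge invariant density, and such densities are constant on the background (6.1).

In the block $q=1$, level $j$ has multiplicity $-2n\chi_{j-1}$. The supertrace of $\partial_\alpha\partial^\dagger_\beta$ on this level is $j\chi_j$, by cyclicity.

Collecting terms, and using $\sum_j\chi_j=0$, we obtain
$$\mathrm{str}\,(KH)(x,x)=\mathrm{tr}\,U(y_V)(x,x)+\mathrm{tr}\,V(y_S)(x,x), \tag{7.4}$$
with
$$U=\sum_{j=0}^{2n}\chi_j\phi_j,\qquad V=-U+2\sum_{j=1}^{2n}\frac{j\chi_j}{y+j}-2n\sum_{j=0}^{2n}\chi_j\phi_{j+1}.$$
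Each sum over $j$ that we have used is a finite difference of order $2n$. The resulting functions are regular for $y\ge0$ and fall at least as fast as $y^{1-2n}$, so all these densities converge.

At order $F^2$, dimensional analysis shows that the density of $U(y)$ is a fixed linear combination of the integrals $\int_0^\infty du\,u^{i-1}U^{(i)}(u)$, $i\ge1$. Each of these is a multiple of $U(0)$. The overall constant can therefore be found by taking $U(y)=e^{-\tau y}$.

For an operator $-D^2-\mathcal E$ in four dimensions, the $\tau$-independent term of the heat kernel density is [15]
$$\frac1{(4\pi)^2}\,\mathrm{tr}\Big(\tfrac12\mathcal E^2+\tfrac1{12}[D_\mu,D_\nu][D_\mu,D_\nu]\Big),$$
up to a total derivative. In units of $C_AF^a_{\mu\nu}F^a_{\mu\nu}/(4\pi)^2$, this is $2-\frac13=\frac53$ for $y_V$ and $-\frac1{12}$ for $y_S$.

From (7.3), $\phi_j(0)=2zj-2+2\delta_{j0}$. The part linear in $j$ drops out of the sums, leaving $U(0)=2$ and $V(0)=-4$. Hence
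$$\beta_1=-\frac{C_A}{(4\pi)^2}\Big(2\cdot\frac53+4\cdot\frac1{12}\Big)=-\frac{11}3\,\frac{C_A}{(4\pi)^2}. \tag{7.5}$$
This is the standard value, independent of $c$, $n$ and $z$.

## 8. All loop finiteness

**Theorem 1.** *The functionals $\hat S$ and $Z$ are admissible. If $X$ and $Y$ are admissible, then so are $a_0[X,Y]$ and $a_1[X]$. The loop integral in every vertex of $a_1[X]$ converges absolutely, as do all its derivatives with respect to external momenta. Each seminorm of $a_1[X]$, or of $a_0[X,Y]$, is bounded linearly, or bilinearly, by finitely many seminorms of the arguments. If $X$ and $Y$ are invariant, then so are $a_0[X,Y]$ and $a_1[X]$.*

The reason for finiteness is easy to describe. A closed loop sets two $\theta$s equal, and $\delta^{2n}(0)=0$. A non-zero result requires at least $2n$ derivatives $\partial_\alpha$ to act around the loop. These enter $\Box$ on the same footing as the loop momentum, so each costs a factor $1/k$. The integrand, which would be $O(k^0)$ with covariant higher derivatives alone, thus becomes $O(k^{-2n})$. This plays the role of the supertrace mechanism of ref. [2], and resembles the cancellation in Getzler's proof of the local index theorem [16].

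The work lies in showing that this counting survives inside vertices that already contain loops, for all configurations of their momenta. We use three operations on the monomials (4.1), allowing for the moment arbitrary numbers $\kappa_e\ge1$ on the edges. We say that an expression *reduces* to a set of monomials if it is a linear combination of them, with coefficients bounded in terms of $n$ and the number of nodes alone.

(a) *Changing the $\kappa_e$.* If $1\le\kappa'_e\le2\kappa_e$ for all $e$, then a monomial for $\kappa$ reduces to one for $\kappa'$. This holds because $\kappa_e$ occurs with the power $|b_e|-2n\le0$.

(b) *Integrating over a node $o$.* Let $e_0=(o,j)$ be an edge at $o$ with the largest $\kappa$. Replace every other edge $e=(i,o)$ by $e'=(i,j)$, with the same $\kappa$, and delete $o$ and $e_0$. We have
$$\kappa_e\theta_e=\kappa_e\theta_{e'}-\frac{\kappa_e}{\kappa_{e_0}}\,(\kappa_{e_0}\theta_{e_0}),\qquad \frac{\kappa_e}{\kappa_{e_0}}\le1 .$$
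The integral over $\theta_o$ selects the top power of $\kappa_{e_0}\theta_{e_0}$, which cancels the factor $\kappa_{e_0}^{-2n}$. The integral of a monomial therefore reduces to monomials on the smaller tree. If $o$ is the only node, the result is a bounded number.

(c) *Identifying two nodes.* This turns the path between them into a cycle. Let $e_*$ be an edge of the cycle with the smallest $\kappa$. Then
$$\kappa_{e_*}\theta_{e_*}=\sum_{e\ne e_*}\pm\frac{\kappa_{e_*}}{\kappa_e}\,(\kappa_e\theta_e),$$
where the sum runs over the cycle and every ratio is at most one. A monomial therefore reduces to $\kappa_{e_*}^{-2n}$ times monomials on the tree obtained by deleting $e_*$.

**Lemma 2.** *Join two admissible vertices along legs whose weights have a non-positive sum. The result is admissible, with unchanged weights on the other legs.*

*Proof.* Two trees glued at the joined legs form a tree with one extra node $o$, at which no momentum enters. The momenta on its edges are the original ones. Remove $o$ by (b). Each remaining edge divides the external legs as before, so it still has $\kappa_e=\langle p_e\rangle$.

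The norm of the join is thus at most a constant times the product of the two norms. The two weight factors from the joined legs have a product at most one. Momentum derivatives are handled by the Leibniz rule. ∎

**Lemma 3.** *Close a loop on two legs of an admissible vertex whose weights have a non-positive sum. The loop integral and its momentum derivatives converge absolutely. The result is admissible, with unchanged weights on the other legs.*

*Proof.* Let the two legs carry $k$ and $-k$, and let $p$ denote the other momenta. Apply (c) to a tree monomial. The edge $e_*$ separates the two legs, so $p_{e_*}=\pm(k+p_Q)$, where $p_Q$ is the total momentum of some subset $Q$ of the other legs.

Let $p'_e$ be the edge momenta of the tree with $e_*$ deleted, no momentum entering at the merged node. They differ from the $p_e$ by a circulation around the cycle. Thus $p'_e=p_e$ off the cycle, and $p'_e=p_e\pm p_{e_*}$ on it. By the choice of $e_*$ we have $\langle p'_e\rangle\le2\langle p_e\rangle$.

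We may therefore use (a) to replace each $\kappa_e$ by $\langle p'_e\rangle$, and then (b) to remove the merged node. For any vertex $v$, the loop integrand $\tilde v(k;p)$ consequently satisfies
$$|\tilde v(k;p)|_p\le C\,|v|_{(k,-k,p)}\sum_Q\langle k+p_Q\rangle^{-2n}. \tag{8.1}$$

By (4.2) and the assumption on the weights, $|v|_{(k,-k,p)}$ is bounded uniformly in $k$ by the weight factors of the other legs. By (2.1), $\int d^4k\,\langle k+p_Q\rangle^{-2n}$ is finite, and it is independent of $p$. The same bounds apply to $\partial^\gamma_pv$ at fixed $k$. They justify differentiating under the integral and give (4.2) for the result. ∎

We say that a field-valued functional has *degree* $s$ if it is admissible with weight $-s$ on its output leg. An operator has *type* $s\to s'$ if it is admissible with weight $s$ on its input leg and $-s'$ on its output leg. By Lemma 2, types compose in the way the notation suggests. One may always raise $s$ or lower $s'$ in a type. The field $\mathcal A$ has degree $w$, and the gradient of an admissible functional has degree $-w$.

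**Proposition 4.** *The kernel $K$ has type $-w\to w$. The functionals $\hat S$ and $\mathcal D\hat S$ are admissible.*

*Proof.* (i) *Covariant derivatives.* Up to a sign, $\delta^{2n}(\theta_1-\theta_2)$ is a tree monomial, and each $\theta$ derivative acting on it increases its norm by at most a factor $\langle p\rangle$. Hence $\partial_M$ has type $s\to s-1$, and $\theta_\alpha$ has type $s\to s$.

The operator $[\mathcal A_M,\ ]$ has a single vertex, a product of two $\delta$ functions. It has type $s\to s-1$ provided that
$$\langle k'\rangle^{s-1}\langle k\rangle^{-s}\le C\langle k+k'\rangle^{w}.$$
This holds for $-w\le s\le w+1$, by the inequality $\langle k'\rangle\le\sqrt2\,\langle k\rangle\langle k+k'\rangle$ and its counterpart with $k$ and $k'$ exchanged.

Thus $\nabla_M$ and $\nabla^\dagger_M$ have type $s\to s-1$ whenever both numbers lie in the range
$$R=[-w-1,\,w+1].$$
Since $[\mathcal F_{\mu\nu},\ ]=[\nabla_\mu,\nabla_\nu]$, the operator $\Box$ has type $s\to s-2$ within $R$.

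(ii) *Resolvents.* For complex $b\notin(-\infty,0]$,
$$\frac1{p^2+b+L}=\sum_{i=0}^{n-1}\frac{(1-b-L)^i}{\langle p\rangle^{2i+2}}+\frac{(1-b-L)^n}{\langle p\rangle^{2n}}\,\frac1{p^2+b+L}.$$
The $i$th numerator contains at most $2i$ derivatives, so each term in the sum has norm $O(\langle p\rangle^{-2})$. The last term has matrix elements $O(\langle p\rangle^{-2n-2})$, and any two-point vertex with bounded coefficients has norm $O(\langle p\rangle^{2n})$. Its norm is therefore also $O(\langle p\rangle^{-2})$. Momentum derivatives only improve these bounds.

The free resolvent thus has type $s\to s+2$. Each vertex of $(\Box-u_0)^{-1}$, for $u_0\notin[q,\infty)$, comes from finitely many terms of its Neumann series. By (i), this operator also has type $s\to s+2$ within $R$.

(iii) *The kernel.* Consider a rational function that is $O(u^{-i})$ and has no poles on $[q,\infty)$. It is a product of $i$ factors $(u-u_0)^{-1}$ and of further factors of the form $C_1+C_2(u-u_0)^{-1}$, with various $u_0\notin[q,\infty)$. Let the latter act first.

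By (2.8) and (ii), $k_0(\Box)$ and $k_1(\Box)$ have type $-w\to w$, and $k_2(\Box)$ has type $-w-1\to w+1$. The last term of (2.6) is then a composition of type
$$-w\to-w-1\to w+1\to w,$$
which stays within $R$. Hence $K$ has type $-w\to w$.

(iv) *The seed action.* The field $\mathcal F$ has degree $w-1\ge0$, and $\mathcal J$ has degree $w-2$. Since $h$ is a polynomial of degree $w-2$, the field $h(\Box)\mathcal J$ has degree $2-w$. Both terms of (2.5) are therefore admissible by Lemma 2.

The same argument applies to each term obtained by expanding the covariant derivatives and the Gaussian weight. Since $\mathcal D$ multiplies each such term by a number, $\mathcal D\hat S$ is admissible too. ∎

*Proof of Theorem 1.* By Proposition 4, $KY'$ has degree $w$, while $X'$ has degree $-w$. Lemma 2 shows that $a_0[X,Y]$ is admissible, and hence so is $Z$.

The operator $J=(KX')'$ is obtained by regarding one $\mathcal A$ leg of $KX'$ as an input leg. It has type $w\to w$, whether that leg belongs to $X'$ or to $K$. Lemma 3 therefore applies to $a_1[X]=\frac12\mathrm{Str}\,J$. Only finitely many vertices and derivatives enter each of these estimates, which gives the statement about seminorms.

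Now let $X$ and $Y$ be invariant. Evenness and Euclidean invariance are clearly preserved, and $a_0[X,Y]$ is gauge invariant because $K$ is covariant.

The gauge variation of $J$ is its commutator with $\mathrm{ad}\,\Omega$. Give the $\Omega$ leg the weight $w$. Then $\mathrm{ad}\,\Omega$ has type $w\to w$, by the inequality used in (i). By Lemma 3, both $\mathrm{Str}(J\,\mathrm{ad}\,\Omega)$ and $\mathrm{Str}(\mathrm{ad}\,\Omega\,J)$ converge absolutely. Their integrands differ only by a shift of $k$ by the momentum of $\Omega$. They are therefore equal, and $a_1[X]$ is gauge invariant. ∎

## 9. The continuum limit

Take the bare action to be
$$S\big|_{\Lambda=\Lambda_0}=\frac1{g_0^2}\,\Lambda_0^{-\mathcal D}\Big(\hat S+\sum_{l\ge0}g_0^{2l}B_l\Big), \tag{9.1}$$
where the $B_l$ are admissible, invariant and irrelevant, and $B_0$ has no two-point vertex. The choice $B_l=0$ gives a local polynomial bare action.

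**Theorem 5.** *Eqs. (3.2)–(3.4) have a unique solution with $I_l(0)=B_l$ in which every $I_l(t)$ is admissible, invariant and irrelevant. As $t\to\infty$, the $I_l(t)$ and $\beta_l(t)$ tend to limits $I_l^*$ and $\beta_l^*$. The difference $|\beta_l(t)-\beta_l^*|$, and each seminorm of $I_l(t)-I_l^*$, is bounded by*
$$C\,\frac{\Lambda}{\Lambda_0}\Big(1+\ln\frac{\Lambda_0}{\Lambda}\Big)^{k} \tag{9.2}$$
*for some $C$ and $k$ independent of the cutoffs. The limits do not depend on the $B_l$. They form the only self-similar solution that is admissible, invariant and irrelevant and has no two-point vertex in $I_0$.*

The remaining ingredient is that irrelevant functionals shrink under dilatation, in the seminorms of sec. 4.

**Lemma 6.** *Let $X$ be admissible, invariant and irrelevant. For $0<\lambda\le1$, each seminorm of $\lambda^{\mathcal D}X$ is at most $C\lambda$ times a finite sum of seminorms of $X$.*

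*Proof.* By (2.9),
$$(\lambda^{\mathcal D}X)_m(p,\theta)=\lambda^{d_1+\dots+d_m-4}\ \lambda^{2nzm}\,X_m(\lambda p,\lambda^{-z}\theta).$$
Consider a tree monomial at momenta $\lambda p$. Rescaling $\theta$ in this way and including the factor $\lambda^{2nzm}$ turns it into the corresponding monomial at momenta $p$, multiplied by
$$\lambda^{z(2n-|b_0|)}\prod_e\Big(\frac{\lambda^z\langle p_e\rangle}{\langle\lambda p_e\rangle}\Big)^{2n-|b_e|}\le1 .$$
Put $M=m+|\gamma|$ and $W(p)=\prod_i\langle p_i\rangle^w$. Since each $d_i\ge1$,
$$|\partial^\gamma(\lambda^{\mathcal D}X)_m|_p\le\lambda^{M-4}\,|\partial^\gamma X_m|_{\lambda p}\le C\lambda^{M-4}\,W(\lambda p). \tag{9.3}$$
As $W(\lambda p)\le W(p)$, this proves the lemma for $M\ge5$.

Otherwise $2\le m\le M\le4$. Let $P=\max_i\langle p_i\rangle$. By momentum conservation, at least two legs have $\langle p_i\rangle\ge P/3$. Since $w\ge2$, it follows that $P^4\le CW(p)$.

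If $\lambda P\ge1$, those two legs satisfy $\langle\lambda p_i\rangle\le\sqrt2\,\lambda P\le 3\sqrt2\,\lambda\langle p_i\rangle$. Then $W(\lambda p)\le C\lambda^{2w}W(p)$, and (9.3) is at most $C\lambda^2W(p)$.

If $\lambda P<1$, put $\mu=\lambda P$. The functional $X$ has no terms of dimension four or less, and all dimensions are integers. Taylor's theorem therefore shows that every coefficient of $\partial^\gamma(\mu^{\mathcal D}X)_m$ is $O(\mu)$ when all momenta are at most one. In that region the $\kappa_e$ are bounded, so its norm is also $O(\mu)$.

Now apply the first inequality in (9.3) to $\mu^{\mathcal D}X$, with $1/P$ in place of $\lambda$. This gives
$$|\partial^\gamma(\lambda^{\mathcal D}X)_m|_p\le CP^{4-M}\mu\le C\lambda P^3\le C\lambda W(p).\qquad ∎$$

*Proof of Theorem 5.* Consider paths $X(t)$ of admissible invariant functionals, whose vertices and their momentum derivatives are continuous in $(t,p)$. Call such a path *convergent* if there is an admissible invariant $X^*$ such that each seminorm of $X(t)-X^*$ is $O\big((1+t)^ke^{-t}\big)$ for some $k$.

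By Theorem 1, $a_0$ and $a_1$ take convergent paths to convergent paths. Continuity under the loop integral follows from (8.1) by dominated convergence.

For an irrelevant convergent path $X(t)$, the linear equation $(\partial_t+\mathcal D)I=X$ with $I(0)=B$ has the unique solution
$$(\mathcal R_BX)(t)=e^{-t\mathcal D}B+\int_0^t\! ds\ e^{-s\mathcal D}X(t-s). \tag{9.4}$$
Let $B$ be one of the $B_l$. By Lemma 6, the integral
$$\int_0^\infty\! ds\ e^{-s\mathcal D}X^* \tag{9.5}$$
converges in every seminorm. It solves $\mathcal DI=X^*$ and does not involve $B$. The difference between (9.4) and (9.5) is
$$e^{-t\mathcal D}B+\int_0^t\! ds\,e^{-s\mathcal D}\big(X(t-s)-X^*\big)-\int_t^\infty\! ds\,e^{-s\mathcal D}X^*,$$
which is $O\big((1+t)^{k+1}e^{-t}\big)$, again by Lemma 6. Invariance and irrelevance are linear conditions, each on finitely many vertices, so they pass through these integrals. Hence $\mathcal R_BX$ is an irrelevant convergent path.

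The $m$-point vertex of $a_0[X,Y]$ involves only $X_{m_1}$ and $Y_{m_2}$ with $m_1+m_2\le m+2$. If $X$ has no two-point vertex then $m_1\ge3$, and so $m_2<m$. This makes the equations triangular.

At the classical level, iterate $X\mapsto\mathcal R_{B_0}(Z-a_0[X,X])$, starting from $X=0$. By (5.2) and (6.6), every iterate is an irrelevant convergent path with no two-point vertex. By triangularity, each vertex stops changing after finitely many steps. The result $I_0(t)$ solves (3.2) and is an irrelevant convergent path. Its limit is given by the iteration (6.7).

Now suppose that the orders below $l$ have been constructed. Define $\beta_l(t)$ by (7.1). This choice is forced by the renormalization condition, and $\beta_l(t)$ converges at the stated rate by Theorem 1. By (3.4) and (5.2), $Y_l(t)$ is then an irrelevant convergent path.

Iterate $X\mapsto\mathcal R_{B_l}(Y_l-2a_0[I_0,X])$, starting from $X=0$. Again each vertex stops changing after finitely many steps. The result $I_l(t)$ solves (3.3) and is an irrelevant convergent path. This completes the induction and gives (9.2).

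The solution is unique because, in order of increasing $l$ and then $m$, each vertex obeys a linear equation solved by (9.4) with a known right hand side. By (9.5) and the same induction, the limits are independent of the $B_l$ and solve the equations with $\partial_t=0$.

Finally, any self-similar solution with the stated properties can itself be used as the bare action (9.1). The flow starting from it is constant, so it equals its limit, which is $I_l^*$. ∎

## 10. Conclusions

We have given a manifestly gauge invariant exact RG for Yang-Mills theory that is finite to all orders. Its continuum Wilsonian effective action exists as a formal series in $g^2$, with smooth vertices that obey the bounds (4.2) at all momenta. The gauge coupling is the only parameter that is renormalized.

The proof of convergence uses nothing about the Lie algebra, because the cancellations come from the $\theta$ integrals. This is why the orthogonal, symplectic and exceptional groups are covered together with $SU(N)$. The dimension $D$ of spacetime enters Theorem 1 only through the integral of (8.1), so that theorem holds whenever $2n>D$.

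The proof of convergence also makes no use of Ward identities. Gauge invariance of the quantum term is deduced afterwards, by shifting the momentum in an absolutely convergent integral, and this removes the need for a pre-regulator. There is no conflict with the no-go result of ref. [9], which concerns flows with the particular structure proposed in ref. [8].

Some questions remain open. Our results are perturbative, and the PV fields have the usual indefinite metric. We have not evaluated $\beta_2$, which is known in the $SU(N|N)$ framework [7], although (7.1) and Theorem 5 define it by convergent integrals. Nor have we constructed correlation functions, which requires sources and control of the limit $\Lambda\to0$. Beyond (7.5), agreement with conventionally renormalized Yang-Mills theory therefore rests on the usual argument from locality and invariance of the partition function [1,5], and is not among our theorems.

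Lemmas 2 and 3 do not refer to the field content, so it is natural to try them with matter fields. Since the regulator is geometric, they may also be of use for the diffeomorphism invariant flow sought in refs. [9,14].

## References

[1] T.R. Morris, *A gauge invariant exact renormalization group I*, Nucl. Phys. B573 (2000) 97, hep-th/9910058.

[2] T.R. Morris, *A gauge invariant exact renormalization group II*, hep-th/0006064.

[3] A.A. Slavnov, Theor. Math. Phys. 13 (1972) 1064; B.W. Lee and J. Zinn-Justin, Phys. Rev. D5 (1972) 3121.

[4] S. Arnone, Yu.A. Kubyshin, T.R. Morris and J.F. Tighe, *Gauge invariant regularisation via SU(N|N)*, hep-th/0106258.

[5] S. Arnone, A. Gatti and T.R. Morris, *A proposal for a manifestly gauge invariant and universal calculus in Yang-Mills theory*, hep-th/0209162.

[6] S. Arnone, T.R. Morris and O.J. Rosten, *A generalised manifestly gauge invariant exact renormalisation group for SU(N) Yang-Mills*, hep-th/0507154.

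[7] T.R. Morris and O.J. Rosten, *A manifestly gauge invariant, continuum calculation of the SU(N) Yang-Mills two-loop β function*, hep-th/0508026; O.J. Rosten, *A manifestly gauge invariant and universal calculus for SU(N) Yang-Mills*, hep-th/0602229.

[8] K. Falls, *Background independent exact renormalisation*, Eur. Phys. J. C81 (2021) 121.

[9] V.-M. Mandric and T.R. Morris, *Properties of a proposed background independent exact renormalization group*, arXiv:2210.00492.

[10] H. Sonoda and H. Suzuki, *Gradient flow exact renormalization group*, arXiv:2012.03568; *A basis of the gradient flow exact renormalization group for gauge theory*, arXiv:2506.23567.

[11] M.B. Fröb, J. Holland and S. Hollands, *All-order bounds for correlation functions of gauge-invariant operators in Yang-Mills theory*, arXiv:1511.09425; A.N. Efremov, R. Guida and C. Kopper, *Renormalization of SU(2) Yang-Mills theory with flow equations*, arXiv:1704.06799.

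[12] G. Parisi and N. Sourlas, Phys. Rev. Lett. 43 (1979) 744.

[13] J. Polchinski, Nucl. Phys. B231 (1984) 269; G. Keller, C. Kopper and M. Salmhofer, Helv. Phys. Acta 65 (1992) 32.

[14] M. Kellett and T.R. Morris, *Parisi-Sourlas supergravity*, arXiv:2005.03400.

[15] D.V. Vassilevich, *Heat kernel expansion: user's manual*, Phys. Rep. 388 (2003) 279.

[16] E. Getzler, Commun. Math. Phys. 92 (1983) 163.
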